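\documentclass{article}
\usepackage{amsmath, amsthm, amssymb, hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\x}{\mathbf{x}}
\newcommand{\E}{\textup{E}}
\newcommand{\cH}{\mathcal{H}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}

\title{A Parity Argument for the Hypergraph\\ Polynomial Reconstruction Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Cooper and Okur that Kocay's pairs of $3$-uniform hypergraphs, which have equal decks, have different principal eigenvalues and hence different characteristic polynomials. Each hypergraph is encoded by signs on a binary tree, and only the product of the signs matters up to isomorphism. The theorem then follows by changing one well-chosen sign. The same argument gives counterexamples to polynomial reconstruction in every rank $m\geq 3$.
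\end{abstract}

\section{Introduction}
The \textit{deck} of a graph or hypergraph lists its vertex-deleted subgraphs, up to isomorphism and with multiplicity. The central question about decks goes back to Kelly \cite{kelly} and Ulam \cite{ulam}:
\begin{conj}[Kelly, Ulam]
Two graphs of order at least three with equal decks are isomorphic.
\end{conj}
Tutte proved in \cite{tutte} that two such graphs at least have the same characteristic polynomial. The \textit{polynomial reconstruction problem} asks whether this conclusion survives when one assumes only that the vertex-deleted subgraphs have the same multiset of characteristic polynomials. See \cite{schwenk,SciSta23} for its history.

Both questions have negative answers for hypergraphs. In \cite{kocay}, Kocay constructed non-isomorphic hypergraphs $X^n$ and $Y^n$, of rank $3$ and order $2^n+1$, with equal decks. In \cite{co}, Cooper and Okur proved that $Y^n$ has a larger principal eigenvalue than $X^n$ for all $n\geq3$. They get the weak inequality from an automorphism of $X^n$, and most of their work goes into excluding equality. For this they establish two families of polynomial identities, each by induction and case analysis. A further induction shows that equality would make the principal eigenvector constant away from one vertex, and a regularity criterion turns this into a contradiction with Kocay's computation of the degrees.

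The proof below needs none of these steps. Like \cite{co}, it evaluates Lagrangians at the principal eigenvector of $X^n$. The difference is that we have $2^n-1$ ways of turning $X^n$ into a copy of $Y^n$, and we let the eigenvector choose among them. Each way subtracts a product of three linear forms from the Lagrangian. Multiplied together, these products give minus a square times a monomial, so one of them is non-positive at the eigenvector. Choosing it as deep in the tree as possible makes the inequality strict.

The only results that we quote are the standard spectral facts in Remark \ref{rmk:pf}. In particular, Kocay's theorem on the decks is reproved in a few lines. We also obtain the extension to higher ranks that was anticipated in \cite{co}.

\section{Preliminaries}
A hypergraph $\cH$ has \textit{rank} $m$ if all its edges have $m$ vertices. We identify $\cH$ with its \textit{Lagrangian}
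$$\cH(\x)=\sum_{e\in E(\cH)}\ \prod_{v\in e}x_v .$$
Deleting a vertex $v$ then amounts to setting $x_v=0$. Hypergraphs with equal decks are called \textit{hypomorphic}.

\begin{defn}
A complex number $\lambda$ is an \textit{eigenvalue} of $\cH$ if some non-zero complex vector $\x$ satisfies
\begin{equation}\label{eq:eigen}
\frac{\partial \cH}{\partial x_v}(\x)=\lambda x_v^{m-1}\qquad\text{for every vertex } v .
\end{equation}
The \textit{characteristic polynomial} of $\cH$ is the resultant of the forms $\lambda x_v^{m-1}-\partial\cH/\partial x_v$, as a polynomial in $\lambda$.
\end{defn}

\begin{remark}\label{rmk:pf}
Let $\cH$ be connected, of rank $m$, and let $\Omega$ be the set of non-negative vectors with $\sum_v x_v^m=1$.
\begin{enumerate}
\item The roots of the characteristic polynomial are exactly the eigenvalues (\cite{qi}).
\item By the Perron--Frobenius theorem for hypergraphs (\cite[Section 3.1]{cd}; see also \cite{fgh}), the number
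$$\rho(\cH)=m\cdot\max_{\x\in\Omega}\cH(\x)$$
is an eigenvalue of largest modulus, and the maximum is attained at a strictly positive vector. This number is the \textit{principal eigenvalue} of $\cH$.
\item Every strictly positive maximizer satisfies \eqref{eq:eigen} with $\lambda=\rho(\cH)$. Indeed, Lagrange multipliers give \eqref{eq:eigen} for some $\lambda$, and multiplying by $x_v$ and summing over $v$ gives $\lambda=m\cH(\x)$.
\end{enumerate}
\end{remark}

We now recall Kocay's hypergraphs. Their vertex set is $V=\{0,1,\ldots,2^n-1\}\cup\{\infty\}$, where $n\geq2$.

\begin{defn}\label{def:kocay}
For $\epsilon\in\{0,1\}$ and $r\leq n$, let $\pi_\epsilon$ and $\E^n_r$ act on polynomials by the substitutions
$$\pi_\epsilon(x_i)=x_{2i+\epsilon},\qquad\qquad \E^n_r(x_i)=\sum_{\substack{0\leq j<2^n\\ j\equiv i\ (\mathrm{mod}\ 2^r)}}x_j .$$
Put $G=\sum_{i=0}^{7}x_i(x_{i-1}x_{i+1}+x_{i-3}x_{i+3})$, with subscripts modulo $8$, and
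$$\Gamma_2=x_0x_1x_2+x_1x_2x_3,\qquad \Gamma_n=\E^n_3(G)+\pi_0(\Gamma_{n-1})+\pi_1(\Gamma_{n-1})\quad (n\geq3).$$
Then
$$X^n=\Gamma_n+x_\infty\E^n_2(x_0x_1+x_2x_3),\qquad Y^n=\Gamma_n+x_\infty\E^n_2(x_0x_3+x_1x_2).$$
\end{defn}

For $n\geq3$ these are the hypergraphs of \cite{co}, with the vertices $0,1,\ldots,2^n$ renamed $\infty,0,\ldots,2^n-1$. In the notation used there, $\E^n_3(G)$ is $G^n_n$, and $\pi_0(\Gamma_{n-1})+\pi_1(\Gamma_{n-1})$ is $G^n_2+\cdots+G^n_{n-1}$. Both $X^n$ and $Y^n$ are connected, since every vertex lies in an edge through $\infty$.

Next, we arrange the vertices on a tree. Identify the vertex $b_0+2b_1+\cdots+2^{n-1}b_{n-1}$ with the binary word $b_0b_1\cdots b_{n-1}$, so that the least significant digit comes first. Let $W$ be the set of binary words of length less than $n$, including the empty word $\varnothing$. A word $u\in W$, of length $|u|$, is the \textit{parent} of $u0$ and $u1$. The \textit{sibling} $u'$ of a non-empty word $u$ is obtained by changing its last letter, and we put $\varnothing'=\infty$.

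\begin{defn}\label{def:signs}
Define linear forms by $S_v=D_v=x_v$ for $v\in V$, and
$$S_u=S_{u0}+S_{u1},\qquad D_u=S_{u0}-S_{u1}\qquad\text{for } u\in W.$$
For $u\in W$, put
$$P_u=S_{u0}S_{u1}S_{u'},\qquad Q_u=D_{u0}D_{u1}D_{u'} .$$
A \textit{signing} is a vector $s\in\{1,-1\}^W$. It is \textit{even} or \textit{odd} according to its number of negative entries. Let
\begin{equation}\label{eq:Hs}
H_s=\sum_{u\in W}\tfrac12\,(P_u+s_uQ_u).
\end{equation}
\end{defn}

Thus $S_u$ is the sum of the variables in one residue class modulo $2^{|u|}$. For example, if $n=3$, then $S_{01}=x_2+x_6$, $D_{01}=x_2-x_6$ and $D_1=x_1+x_5-x_3-x_7$.

Each $H_s$ is a hypergraph of rank $3$ on $V$. Indeed, the three factors of $P_u$ have no variable in common, and $Q_u$ has the same monomials as $P_u$, with coefficients $\pm1$. No monomial arises from two different words, since $u$ is the longest word that begins two of its three vertices.

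\begin{lemma}\label{lem:model}
We have $X^n=H_s$ for an odd signing $s$, and $Y^n=H_t$ for an even signing $t$.
\end{lemma}
\begin{proof}
Give a non-empty word of $W$ the sign $1$ if it ends in $0$, and $-1$ if it ends in $1$. This uses $2^{n-1}-1$ negative signs, an odd number. The term of \eqref{eq:Hs} with $u=\varnothing$ is
$$\tfrac12\,x_\infty\E^n_2\big[(x_0+x_2)(x_1+x_3)\pm(x_0-x_2)(x_1-x_3)\big],$$
which is $X^n-\Gamma_n$ for the positive sign and $Y^n-\Gamma_n$ for the negative sign. So it suffices to show that the terms with $u\neq\varnothing$ add up to $\Gamma_n$.

For $n=2$, these terms are $\frac12x_0x_2(S_1+D_1)=x_0x_1x_2$ and $\frac12x_1x_3(S_0-D_0)=x_1x_2x_3$. Let $n\geq3$. The map $\pi_\epsilon$ puts the letter $\epsilon$ in front of each word, so by induction the terms with $|u|\geq2$ add up to $\pi_0(\Gamma_{n-1})+\pi_1(\Gamma_{n-1})$. The terms with $u=0$ and $u=1$ are the images under $\E^n_3$ of
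\begin{align*}
&\tfrac12\big[(x_0+x_4)(x_2+x_6)(x_1+x_5+x_3+x_7)+(x_0-x_4)(x_2-x_6)(x_1+x_5-x_3-x_7)\big]\\
&\qquad=(x_1+x_5)(x_0x_2+x_4x_6)+(x_3+x_7)(x_0x_6+x_2x_4),\\[1mm]
&\tfrac12\big[(x_1+x_5)(x_3+x_7)(x_0+x_4+x_2+x_6)-(x_1-x_5)(x_3-x_7)(x_0+x_4-x_2-x_6)\big]\\
&\qquad=(x_0+x_4)(x_1x_7+x_3x_5)+(x_2+x_6)(x_1x_3+x_5x_7).
\end{align*}
These are the parts of the sum $G$ with $i$ odd and with $i$ even, respectively.
\end{proof}

\section{Main Theorem}
We begin by listing the factors of the products $Q_u$. For a non-empty word $w\in W$, the form $D_w$ occurs exactly twice: once when $u$ is the parent of $w$, and once when $u$ is its sibling. For $v\in V$, the form $D_v=x_v$ occurs exactly once. There are no other factors, so
\begin{equation}\label{eq:product}
\prod_{u\in W}Q_u=\prod_{v\in V}x_v\cdot\prod_{w\in W\setminus\{\varnothing\}}D_w^2 .
\end{equation}
The same observation lets us move signs along the tree.

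\begin{lemma}\label{lem:parity}
If $s$ is odd, then $H_s\cong X^n$. If $s$ is even, then $H_s\cong Y^n$.
\end{lemma}
\begin{proof}
Suppose that $s_w=-1$ for some $w\neq\varnothing$, and let $p$ be the parent of $w$. Let $\tau$ exchange the two branches below $w'$. That is, $\tau$ swaps $w'0z$ with $w'1z$ for each suffix $z$, possibly empty, and fixes the rest of $W\cup V$. It preserves lengths, parents and siblings.

The substitution $x_v\mapsto x_{\tau(v)}$ sends $S_a$ to $S_{\tau(a)}$ and $D_a$ to $D_{\tau(a)}$ for all $a\in W\cup V$, with the single exception that $D_{w'}$ goes to $-D_{w'}$. This form is a factor of $Q_w$ and $Q_p$ only. Hence $H_s\cong H_t$, where
$$t_{\tau(u)}=\begin{cases}-s_u&\text{if } u\in\{w,p\},\\ \phantom{-}s_u&\text{otherwise.}\end{cases}$$
The signing $t$ has the same parity as $s$. The total length of its negatively signed words is smaller, as we lose $|w|$ and gain at most $|p|=|w|-1$. By repeating this step, we reach a signing that is positive on all non-empty words. There is only one such signing of each parity, so signings of equal parity give isomorphic hypergraphs. Now apply Lemma \ref{lem:model}.
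\end{proof}

\begin{theorem}[Cooper and Okur \cite{co}, for $n\geq 3$]\label{thm:main}
For every $n\geq2$, we have $\rho(X^n)<\rho(Y^n)$.
\end{theorem}
\begin{proof}
Write $X^n=H_s$ with $s$ odd, and let $\x\in\Omega$ be a strictly positive maximizer of $X^n$. By \eqref{eq:product}, we have $\prod_{u\in W}s_uQ_u(\x)\leq0$. We may therefore choose a \emph{longest} word $u\in W$ such that
$$s_uQ_u(\x)\leq0 .$$
The numbers $D_{u0}(\x)$ and $D_{u1}(\x)$ are non-zero. Indeed, if $|u|=n-1$, they are coordinates of $\x$. Otherwise they are factors of $Q_{u1}(\x)$ and $Q_{u0}(\x)$, which are non-zero by the choice of $u$.

Changing the sign $s_u$ produces the hypergraph $Z=X^n-s_uQ_u$, which is isomorphic to $Y^n$ by Lemma \ref{lem:parity}. Therefore,
$$\rho(Y^n)=\rho(Z)\geq 3Z(\x)\geq3X^n(\x)=\rho(X^n).$$
Suppose that equality holds throughout. Then $\x$ maximizes $Z$ as well as $X^n$, so it satisfies \eqref{eq:eigen} for both, with the same $\lambda$. Subtracting, we find that every partial derivative of $Q_u$ vanishes at $\x$. But if $x_v$ is a variable that appears in $D_{u'}$, then
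$$\frac{\partial Q_u}{\partial x_v}(\x)=\pm D_{u0}(\x)D_{u1}(\x)\neq0,$$
a contradiction.
\end{proof}

\begin{corollary}[\cite{co,kocay}]\label{cor:deck}
The hypergraphs $X^n$ and $Y^n$ are hypomorphic and have different characteristic polynomials.
\end{corollary}
\begin{proof}
The polynomials differ by Theorem \ref{thm:main} and Remark \ref{rmk:pf}. For the decks, fix $v\in V$, and let $Q_u$ be the product that has $x_v$ as a factor. Changing $s_u$ is a bijection from odd signings to even signings, and it leaves $H_s-v$ unchanged. Letting $v$ vary, we see that the decks of all the odd $H_s$ together form the same multiset as the decks of all the even $H_s$. By Lemma \ref{lem:parity}, these multisets consist of $2^{|W|-1}$ copies of the deck of $X^n$ and of $Y^n$, respectively. So the two decks are equal.
\end{proof}

\begin{corollary}
For every $m\geq3$, there are infinitely many pairs of hypomorphic hypergraphs of rank $m$ with different principal eigenvalues, and hence different characteristic polynomials.
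\end{corollary}
\begin{proof}
For $\cH$ of rank $3$, let $\widehat{\cH}$ be obtained by adding the same $m-3$ new vertices to every edge. Its Lagrangian is $y\cH$, where $y$ is the product of the new variables. Deleting an old vertex $v$ from $\widehat{\cH}$ leaves $\widehat{\cH-v}$, and deleting a new vertex leaves no edges. So the connected hypergraphs $\widehat{X^n}$ and $\widehat{Y^n}$ are hypomorphic, by Corollary \ref{cor:deck}.

Take a strictly positive maximizer $\x$ of $\widehat{X^n}$, and choose $u$, $Z$ and $v$ as in the proof of Theorem \ref{thm:main}. At $\x$ we have $y>0$, so the difference $\widehat Z-\widehat{X^n}=-s_u\,y\,Q_u$ is non-negative there and has a non-zero derivative with respect to $x_v$. As before, this gives $\rho(\widehat{X^n})<\rho(\widehat Z)=\rho(\widehat{Y^n})$.
\end{proof}

\section{Acknowledgement}
Several ingredients come from Cooper and Okur \cite{co}: the treatment of $X^n$ and $Y^n$ as polynomials, the sums over residue classes and their differences, and the factorization of $X^n-Y^n$, which is our $Q_\varnothing$. They also use permutations that change one binary digit of every vertex other than $\infty$; the map $\tau$ does so within a single branch. Moving a twist until only its parity remains is a device familiar from the construction of Cai, F\"urer and Immerman \cite{cfi}. The hypergraphs and the equality of their decks are due to Kocay \cite{kocay}. We have followed the account of his work in \cite{co}, and we claim no priority for the combinatorial Lemmas \ref{lem:model} and \ref{lem:parity}, which may overlap with his analysis.

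\end{document}
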